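# The Whitney–Massey theorem by completing squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Whitney–Massey theorem on the normal Euler number of a surface in $S^4$. In any movie of the surface, each saddle has a slope in $\mathbb Q\cup\{\infty\}$, found by solving linear equations. The Euler number is twice the sum of the signs of the finite nonzero slopes. A dimension count shows that the number of such slopes is at most $2-\chi$ and has the parity of $\chi$.

## 1. Introduction

**Theorem 1 (Whitney–Massey).** *Let $S$ be a closed, connected, nonorientable surface smoothly embedded in $S^4$, with Euler characteristic $\chi$. Its normal Euler number satisfies*
$$e(S)\in\{2\chi-4,\ 2\chi,\ 2\chi+4,\ \dots,\ 4-2\chi\}.$$

**Known proofs.** Whitney [W] proved that $e\equiv 2\chi \pmod 4$ and conjectured the theorem.

- Massey [Ma] proved it by applying the Atiyah–Singer $G$-signature theorem to the double branched cover and computing the homology of that cover. The signature formula also has a proof by bordism [Gor]. Branched covers are still the method in the recent generalization by Chow and Freedman [ChF].
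- Kamada [Kam] gave a geometric proof, as an application of his normal form theorem for nonorientable surfaces.
- Joseph, Meier, Miller and Zupan [JMMZ, Theorem 3.12] gave a proof using bridge trisections, branched covers, Wall's signature theorem and the Gordon–Litherland formula [GL]. They obtain the congruence separately, from an unknotting theorem for tri-plane diagrams.

**What is new.** We deduce Theorem 1 from the following more precise statement. Slopes are defined in Section 4. The slope of a saddle depends only on the diagram at that saddle.

**Theorem 2.** *Take any movie of a closed connected smooth surface $S\subset\mathbb R^4$. Let $\rho_1,\dots,\rho_k$ be the slopes of those saddles whose slope is neither $0$ nor $\infty$. Then*
$$e(S)=2\sum_{i=1}^k\operatorname{sgn}\rho_i,\qquad k\le 2-\chi,\qquad k\equiv\chi \pmod 2 .$$

Thus $e(S)/2$ is an integer of absolute value at most $2-\chi$ with the parity of $\chi$. This is Theorem 1.

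The proof uses general position, Euler's formula for plane graphs, the fact that the blackboard framing of a knot is its writhe, and linear algebra. It needs no branched cover, signature theorem, spanning surface, normal form or trisection. The critical points may come in any order, and one count gives both the inequality and the congruence.

**Borrowed ideas.** Following a signature through the cross-sections of a surface goes back to Murasugi [Mu]. Our quadratic form is the sum of the two forms of Goeritz [Goe]. Kashaev [Kas] likewise uses all regions at once and compares a signature with the writhe; see also [CiF]. Our colourings are the classical Dehn colourings. Up to conventions, the slope is the colouring fraction [KL] of the tangle outside the saddle. Its existence is an instance of the Lagrangian property of tangle colourings, due to Dymara, Januszkiewicz and Przytycki (see [P]). No result of these papers is assumed below.

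## 2. Movies

Remove a point of $S^4\setminus S$ and use coordinates $(t,X,Y,Z)$ on $\mathbb R^4$. Put $S$ in general position, slice it by the time $t$, and project each slice to the $(X,Y)$-plane. The result is a *movie* [CS]: a finite sequence of unoriented link diagrams, called frames, that begins and ends with the empty diagram. Up to planar isotopy, consecutive frames differ only inside a disc, by one of the following:

- a Reidemeister move R1, R2 or R3;
- the birth or death of a small circle;
- a saddle.

Births, deaths and saddles are the critical points of $t|_S$, so
$$\chi=\#\text{births}+\#\text{deaths}-\#\text{saddles}. \tag{1}$$
The vector $\partial_Z$ is tangent to $S$ exactly at the cusps where the R1 moves occur. The *sign* of an R1 move is the change $\pm1$ that it makes in the writhe.

Recall that $e(S)$ is the sum of the indices of the zeros of a normal vector field. Each index is computed using local orientations of $S$ and of its normal bundle that together orient $\mathbb R^4$. The following formula is classical [B].

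**Lemma 3.** *$e(S)$ is the sum of the signs of the R1 moves.*

*Proof.* The normal component of $\partial_Z$ vanishes only at the cusps. During an R1 move, the knot $K_t$ that undergoes the move sweeps out an annulus in $S$. Along $K_t$, the normal bundle of $S$ is the normal bundle of $K_t$ in $\mathbb R^3$. Trivialize it over the annulus by the zero framings. On each boundary circle, $\partial_Z$ gives the blackboard framing, so its winding number is the writhe of $K_t$. The index of the zero is therefore the final writhe minus the initial writhe. ∎

## 3. Two numbers attached to a diagram

For a diagram $D$, let $V(D)$ be the space of $\mathbb Q$-valued functions on its regions, including the unbounded one. View a crossing $c$ with its overstrand horizontal. For $x\in V(D)$, let $x_1,x_2,x_3,x_4$ be the values in the four quadrants, numbered counterclockwise as usual. Put
$$p_c(x)=x_1-x_3,\qquad q_c(x)=x_2-x_4,\qquad Q=\sum_c\,(p_c^2-q_c^2).$$
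Call $x$ a *colouring* if $p_c(x)=q_c(x)$ for every $c$. Turning the view by a half-turn negates both $p_c$ and $q_c$, so these definitions are unambiguous. Let
$$s(D)=\text{the signature of }Q,\qquad n(D)=\text{the dimension of the space of colourings}.$$
The form $Q$ may be degenerate. Its signature is the number of positive squares minus the number of negative squares.

A birth adds one variable that occurs at no crossing. So it preserves $s$ and raises $n$ by one. A death preserves $s$ and lowers $n$ by one.

We need one fact about a quadratic form $Q$ on a finite-dimensional rational space $V$. Write $\langle\ ,\ \rangle$ for its symmetric bilinear form.

**Lemma 4.** *Suppose $\langle v,\cdot\rangle=\lambda f$, where $f$ is a linear functional and $(\lambda,f(v))\ne(0,0)$. Then*
$$\operatorname{sig}Q=\operatorname{sig}(Q|_{\ker f})+\operatorname{sgn}(\lambda f(v)).$$

*Proof.* If $f(v)\neq0$, then $V=\ker f\oplus\mathbb Qv$ orthogonally, and $Q(v)=\lambda f(v)$. If $f=0$, there is nothing to prove. In the remaining case $f(v)=0$ and $\lambda\ne0$. Choose $u$ with $f(u)\ne0$. Then $u$ and $v$ span a nondegenerate plane $H$ of signature $0$. We have orthogonal sums $V=H\oplus H^\perp$ and $\ker f=\mathbb Qv\oplus H^\perp$, with $Q(v)=0$. ∎

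**Lemma 5.** *An R1 move of sign $\delta$ changes $s$ by $-\delta$. The moves R2 and R3 preserve $s$. Under each Reidemeister move, agreement outside the disc of the move is a bijection between the colourings of the two frames. In particular, $n$ is preserved.*

*Proof.* Let $m$ be the value on the monogon, bigon or triangle of the move. This variable occurs at no crossing outside the disc. The other regions named below need not be distinct.

At a corner of this face, let the four values be $m,b,a,b'$ in counterclockwise order. Give the corner the sign $\eta=1$ if the face occupies quadrant 1 or 3, and $\eta=-1$ otherwise. Equivalently, $\eta=1$ when the counterclockwise boundary of the face leaves the corner along the overstrand. The crossing contributes
$$\text{the term }\ \eta\,[(m-a)^2-(b-b')^2]\qquad\text{and the equation }\ m-a=\eta\,(b-b').$$

*R1.* Here $b=b'$, so the curl adds the independent square $\eta(m-a)^2$ and the equation $m=a$. The monogon of a positive curl lies in quadrant 2 or 4, and that of a negative curl lies in quadrant 1 or 3. So $\eta$ is minus the sign of the curl.

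*R2.* The two corners have signs $1$ and $-1$, with values $m,b,a,b'$ and $m,b',a',b$ respectively. Their terms add up to
$$(a'-a)(2m-a-a').$$
Apply Lemma 4 with $v$ the indicator function of the bigon, $f=a'-a$ and $\lambda=1$. It shows that restricting to $a=a'$ preserves the signature. The restriction is the form of the diagram without the bigon, with an unused variable $m$. The two equations say that $a=a'$ and $m=a+b-b'$, so the colourings correspond.

*R3.* The boundary of the triangle leaves one corner along the top strand and another along the bottom strand, so both signs occur. Number the corners counterclockwise so that their signs are $\eta,\eta,-\eta$. Let $a_i$ be the value in the quadrant opposite the triangle at corner $i$. Let $b_i$ be the value across the side that does not contain corner $i$. Put $A_i=a_i-a_3$ and $B_i=b_i-b_3$. The three terms add up to $\eta$ times
$$\begin{aligned}&(m-a_1)^2+(m-a_2)^2-(m-a_3)^2-(b_2-b_3)^2-(b_3-b_1)^2+(b_1-b_2)^2\\&\qquad=(m-a_1-a_2+a_3)^2-2A_1A_2-2B_1B_2 .\end{aligned}$$
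The three equations are
$$m=a_1+\eta(b_2-b_3)=a_2+\eta(b_3-b_1)=a_3-\eta(b_1-b_2).$$
They determine $m$ and impose the conditions $A_1=-\eta B_1$ and $A_2=\eta B_2$.

The move replaces the picture in the disc by its half-turn, which exchanges the roles of $a_i$ and $b_i$. This exchange preserves $A_1A_2+B_1B_2$ and both conditions. The remaining square is an independent variable in each frame. So the two forms are isomorphic and the colourings correspond. ∎

## 4. The slope of a saddle

Let a saddle change $D_-$ into $D_+$. At the critical time, the picture is a plane diagram $\Gamma$ with one extra four-valent vertex $o$ besides its crossings. Number the quadrants at $o$ counterclockwise so that $D_-$ joins quadrants 2 and 4, and $D_+$ joins quadrants 1 and 3. Put $p=p_o=x_1-x_3$ and $q=q_o=x_2-x_4$.

Define $Q$ and colourings on $V(\Gamma)$ as before, with no term and no equation at $o$. Then
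$$V(D_-)=\ker q,\qquad V(D_+)=\ker p, \tag{2}$$
and the forms and colourings of $D_\pm$ are those of $\Gamma$ restricted to these subspaces.

**Lemma 6.** *As $z$ ranges over the colourings of $\Gamma$, the vectors $(p(z),q(z))$ form a line in $\mathbb Q^2$. If $(p(z),q(z))\neq(0,0)$, then*
$$s(D_+)-s(D_-)=2\operatorname{sgn}\big(p(z)q(z)\big).$$

*Proof.* **An identity.** For all $x,y\in V(\Gamma)$,
$$\sum_{v}\big(p_v(x)q_v(y)-q_v(x)p_v(y)\big)=0, \tag{3}$$
where $v$ runs over all vertices, including $o$. Indeed, the summand equals $\sum_{i \bmod 4}(x_iy_{i+1}-x_{i+1}y_i)$. This has one term $x_{\rm right}\,y_{\rm left}-x_{\rm left}\,y_{\rm right}$ for each edge leaving $v$, and the terms from the two ends of an edge cancel.

If $z$ is a colouring, then $p_c(z)=q_c(z)$ at every crossing, so (3) gives
$$\langle z,y\rangle=\sum_{c\ne o}\big(q_c(z)p_c(y)-p_c(z)q_c(y)\big)=p(z)q(y)-q(z)p(y). \tag{4}$$
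If $y$ is also a colouring, the middle expression vanishes. So the vectors $(p(z),q(z))$ span at most a line.

**They are not all zero.** A colouring of the connected component of $\Gamma$ through $o$ is also a colouring of $\Gamma$, since it is constant around the crossings of the other components. So for this step assume that $\Gamma$ is connected. If it has $r$ vertices, it has $r+2$ regions.

Consider the map $\Phi\colon V(\Gamma)\to\mathbb Q^{2r}$ given by $x\mapsto(p_v(x),q_v(x))_v$. An element of its kernel is determined by its values on the two sides of one edge. So the image has dimension at least $r$. By (3), the image is isotropic for the standard symplectic form. It therefore equals its own symplectic orthogonal.

Suppose that $p$ vanishes on all colourings. Then $p=\sum_{c\neq o}\lambda_c(p_c-q_c)$ for some $\lambda_c\in\mathbb Q$. This says that the vector with entries $(\lambda_c,\lambda_c)$ at each $c$ and $(0,-1)$ at $o$ is symplectically orthogonal to the image. Hence it equals $\Phi(z)$ for some $z$, and $z$ is a colouring with $q(z)=-1$.

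**The change in $s$.** Shade the regions of $\Gamma$ like a checkerboard, with quadrants 1 and 3 at $o$ black. Write $x=x'+x''$ for the black and white parts of a function. Each $p_v$ and each $q_v$ involves only one shade, so black functions are $Q$-orthogonal to white ones. By (4),
$$\langle z',y\rangle=\langle z,y'\rangle=-q(z)\,p(y),\qquad \langle z'',y\rangle=\langle z,y''\rangle=p(z)\,q(y).$$
Also $p(z')=p(z)$ and $q(z'')=q(z)$. Put $\varepsilon=\operatorname{sgn}(p(z)q(z))$. Apply Lemma 4 with $(v,f)=(z',p)$ and with $(v,f)=(z'',q)$. By (2), we get
$$s(D_+)-\varepsilon=\operatorname{sig}Q=s(D_-)+\varepsilon. \qquad ∎$$

The **slope** of the saddle is the slope $\rho=q(z)/p(z)\in\mathbb Q\cup\{\infty\}$ of this line. By (2) and Lemma 6, there are three cases.

| Slope | Colourings | Change in $n$ | Change in $s$ |
|---|---|---|---|
| $0$ | those of $D_+$ form a hyperplane in those of $D_-$ | $-1$ | $0$ |
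| $\infty$ | those of $D_-$ form a hyperplane in those of $D_+$ | $+1$ | $0$ |
| other | $D_-$ and $D_+$ have the same colourings | $0$ | $2\operatorname{sgn}\rho$ |

## 5. Proof of Theorem 2

Suppose the movie has $b$ births, $d$ deaths, $k_0$ saddles of slope $0$, $k_\infty$ saddles of slope $\infty$, and $k$ other saddles. Its first and last frames are empty, so the total changes in $s$ and in $n$ are zero.

For $s$, Lemmas 3 and 5 and the table give
$$-e(S)+2\sum_{i=1}^k\operatorname{sgn}\rho_i=0,$$
which is the formula for $e(S)$.

For $n$, we get $0=b-d-k_0+k_\infty$. By (1), $\chi=b+d-k_0-k_\infty-k$. Adding these equations gives
$$k=2(b-k_0)-\chi .$$
So $k\equiv\chi\pmod 2$, and it remains to prove that $b-k_0\le1$.

A *colouring of the movie* is a colouring of each frame such that consecutive colourings agree outside the disc of the move. Build one frame by frame. The empty first frame has one free parameter, and each birth adds another. Each saddle of slope $0$ imposes one linear equation. Through every other move, each colouring continues uniquely. So the colourings of the movie form a space of dimension at least $1+b-k_0$.

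The frame after the first birth is a circle, which has two regions. We claim that a colouring of the movie that vanishes on this frame is zero. This gives $1+b-k_0\le2$, as required.

Suppose such a colouring is nonzero. Scale it so that its values are integers, not all even. Define the *parity* of an edge of a frame to be the sum, modulo 2, of the values on its two sides. At a crossing, $x_1+x_2+x_3+x_4$ is even, so opposite edges have the same parity. Thus parity is constant along each link component of each frame. It is also unchanged outside the disc of each move, so it defines a locally constant function on $S$.

This function is zero on the first circle, and $S$ is connected, so it is zero everywhere. Hence in each frame all values are congruent modulo 2. But the unbounded region has value $0$ throughout the movie. So all values are even, a contradiction. This proves Theorem 2, and with it Theorem 1. ∎

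**Example.** Let $\Gamma$ be two circles meeting in two points, one a crossing and the other a saddle. Let $A,B,C,D$ be the values in quadrants $1,2,3,4$ at the crossing, so the colouring equation is $A-C=B-D$. At the saddle, take the quadrants $1,2,3,4$ to carry $B,A,D,C$. Then $p=B-D$ and $q=A-C$, so the slope is $1$.

This saddle occurs in the movie: birth, add a positive curl, saddle, remove a negative curl, death. The surface is a projective plane, and Lemma 3 and Theorem 2 both give $e=2$. Its mirror image has $e=-2$. As is classical, connected sums of $2-\chi$ such planes realize every value in Theorem 1.
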